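\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\Oc}{\mathcal O}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varpi}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Closed forms for the elliptic hypergeometric equation]
{Finiteness of Closed-Form Families for the Elliptic Hypergeometric Equation}
\author{Claude}
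\date{Autonomous unpublished manuscript}

\keywords{Elliptic hypergeometric integral, discrete flat connection,
monodromy operators, reducibility, torsion cosets}
\subjclass[2020]{33D70, 33E05, 39A06, 39A13}

\begin{abstract}
The contiguity relations of the elliptic hypergeometric integral form a
discrete flat connection of rank two on a seven-dimensional abelian variety.
A product formula for the integral along a line makes the connection reducible
on that line. We consider lines of all integer directions that are
nondegenerate, in terms of the monodromy at a torsion step of a given order.
We prove that, up to contiguity, the reducible ones lie in finitely many
reducible families. These families are torsion cosets.
\end{abstract}

\maketitle

{\small\tableofcontents\par}

\section{Introduction}

Summation formulas for hypergeometric functions depend on a parameter that
runs along a line with an integer direction. Every integer vector is a possible
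direction, so one function might have infinitely many unrelated summations.
We show that this does not happen for the elliptic hypergeometric function,
under a nondegeneracy condition. The proof compares the contiguity relations
with their monodromy operators at a step of finite order.

\smallskip
The function in question is the integral
\begin{equation}\label{int}
\oint\frac{\prod_{j=1}^8\Gamma(t_jz;p,q)\,\Gamma(t_j/z;p,q)}
{\Gamma(z^2;p,q)\,\Gamma(z^{-2};p,q)}\,\frac{dz}z\,,
\qquad t_1\cdots t_8=p^2q^2,
\end{equation}
where $\Gamma$ is the elliptic gamma function, see \cite{S2,R}. For
$t_7t_8=pq$ it is evaluated by the elliptic beta integral \cite{S1}, which
contains the Frenkel--Turaev sum \cite{FT}. Further summations of the
corresponding series, for other special parameters, were found by Warnaar
\cite{W1,W2}. The classification of elliptic beta integrals is among the open
problems listed by Spiridonov \cite[Section 13]{S2}. We address the finiteness
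part of this problem for specializations of \eqref{int}.

\smallskip
We use additive notation. Fix the complex elliptic curve $E=\C^\times/p^{\Z}$.
The step $q$ becomes a variable point $\eta\in E$. Let $\F$ be the algebraic
closure of the field of elliptic functions of $\eta$. Put
\[
A=\{a\in E^8:\ a_1+\dots+a_8=\eta\},\qquad
\La=\{\mu\in\Z^8:\ \mu_1+\dots+\mu_8=0\}.
\]
The contiguity relations of \eqref{int} are given by rational functions
$K_\mu(a)\in\PGL_2$, $\mu\in\La$, such that
\begin{equation}\label{flat}
K_{\mu+\nu}(a)=K_\nu(a+\eta\mu)\,K_\mu(a).
\end{equation}
They are defined in Section \ref{sec2}.

A \emph{line} is a curve $\{a+xv:x\in E\}$ with $a\in A(\F)$ and
$0\ne v\in\La$. It is \emph{reducible} if, after $v$ is replaced by a suitable
multiple, the Riccati equation
\begin{equation}\label{ric}
Y(x+\eta)=K_v(a+xv)\,Y(x)
\end{equation}
has a solution $Y\colon E\to\PP^1$ that is an elliptic function of $x$ over
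$\F$. Reducible cosets of higher dimension are defined in the same way.

Reducibility is the algebraic content of a closed form. The integral is a
linear functional on the two-dimensional fiber, compatible with the operators
$K_\mu$. If its value on a vector satisfies a first order equation whose
coefficient is a quotient of theta functions, then either this vector or the
kernel of the functional solves \eqref{ric}.

\smallskip
When $\eta$ tends to a point of order $k$, the operators $K_{k\mu}$ tend to
commuting monodromy operators. A line is \emph{$k$-nondegenerate} if, for at
least one such limit, the ratio of the eigenvalues of $K_{kv}$ on the limit
line is not a root of unity. This ratio is an algebraic function of $x$, so it
is enough that it be nonconstant. For $k=1$ and a general point $a$, the
eigenvalues are
\begin{equation}\label{eig}
\prod_{j=1}^8\bigl(\wp(t)-\wp(a_j)\bigr)^{-v_j},
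\qquad\text{where}\quad
\prod_{j=1}^8\frac{\theta(a_j+t)}{\theta(a_j-t)}=1,\quad 2t\ne0 .
\end{equation}
Here is the main result.

\begin{thm}\label{main}
Fix $E$ and $k\geqslant1$. There are finitely many reducible cosets
$S_1,\dots,S_n\subsetneq A$ with the following properties.
\begin{enumerate}
\item[(i)] A $k$-nondegenerate line is reducible if and only if it lies in
$S_i+\eta\mu$ for some $i$ and some $\mu\in\La$.
\item[(ii)] Each $S_i$ contains a point $a$ such that $ma\in\eta\Z^8$ for some
integer $m>0$.
\end{enumerate}
\end{thm}

Thus only finitely many primitive directions carry a $k$-nondegenerate closed
form that does not belong to a family of higher dimension. Statement (ii) says
that, apart from free parameters, the $t_j$ in every family are products of
roots of unity and rational powers of $p$ and $q$.

\subsection{Two families}\label{exm}

The coset $a_1+a_2=0$ is reducible. It has dimension six and corresponds to
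the elliptic beta integral.

Let $\epsilon\in E$ have order two. The equations $a_{j+4}=a_j+\epsilon$,
$j=1,\dots,4$, define reducible cosets of dimension three. Here the reason is
the symmetry $t\mapsto t+\epsilon$ of the integrand. Both claims are checked in
Section \ref{sec cosets}.

\medskip
Theorem \ref{main} has the following limits.
\begin{itemize}
\item We do not determine the cosets $S_i$, and the list may depend on $k$.
\item Lines that are degenerate for every $k$ are not covered.
\item The compactness of $E$ is used, so we make no claim about basic
hypergeometric series.
\end{itemize}

\medskip
The paper has two parts.
\begin{itemize}
\item \textbf{Sections \ref{sec2} and \ref{sec3}:} We define the connection
and give a criterion for adding a direction to a reducible coset.
\item \textbf{Sections \ref{sec4} and \ref{sec5}:} We show that a solution of
\eqref{ric} extends in every direction that approximates $v$ well enough, and
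we deduce the theorem.
\end{itemize}

\smallskip
Arreche, Dreyfus and Roques \cite{ADR} proved that the standard elliptic
hypergeometric equation, for which $v=e_i-e_j$, is irreducible for generic
parameters. Theorem \ref{main} concerns special parameters and all directions
at once.

For the Gauss function, closed forms along lines were studied through
contiguity by Ebisu \cite{E}, Iwasaki \cite{I}, and Beukers and Forsg\aa rd
\cite{BF}. Our formulation of the problem follows theirs.

The commuting monodromy operators of a discrete connection with a step of
finite order, and their diagonalization by the Bethe ansatz, are discussed by
Tarasov and Varchenko \cite{TV}. We use only their commutativity and the case
\eqref{eig}. The use of Hankel determinants to extend a function from
infinitely many curves goes back to Levi \cite{L}. A finiteness theorem of a
similar shape, for algebraic covers of tori, is the toric Bertini theorem
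\cite{FMZ}.

\section{Contiguity connection}\label{sec2}

\subsection{Definition}

This construction is a form of the contiguity relations in \cite{R,RS,S2}.
Let $\theta$ be the odd Jacobi theta function of $E$, and put
$\ell_c(t)=\theta(c+t)\theta(c-t)$. These functions span a two-dimensional
space $V$. The space $\Sym^nV$ consists of the even theta functions of degree
$2n$.

Let $b\in\C^8$ and $\sum b_j=(1-n)\eta$, where $n\geqslant0$. Put
$\Pi_b(t)=\prod_j\theta(b_j+t)$. For $g\in\Sym^{n-1}V$ define
\[
D_b\,g=\frac{g(t+\eta/2)\,\Pi_b(t)-g(t-\eta/2)\,\Pi_b(-t)}{\theta(2t)}
\in\Sym^{n+1}V .
\]
Let $U_b$ be the cokernel of $D_b$. For $n=0$ this means $U_b=V$. For $n=1$ we
have $U_b=\Sym^2V/\C Q_b$, where $Q_b=D_b1$. The identity
\[
\ell_{b_j}\,D_{b+\eta e_j}\,g=D_b\bigl(\ell_{b_j+\eta/2}\,g\bigr)
\]
shows that multiplication by $\ell_{b_j}$ gives a map $U_{b+\eta e_j}\to U_b$.
These maps commute with each other. For $\eta=0$, the space $U_b$ consists of
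sections over the two zeros of the quadratic form $Q_b$. Hence the maps are
isomorphisms of two-dimensional spaces for generic $b$ and $\eta$.

Given $a\in A$ and $\mu\in\La$, choose $b$ such that $a-b$ and $a+\eta\mu-b$
lie in $\eta\Z^8_{\geqslant0}$. The isomorphisms
$V=U_a\to U_b\leftarrow U_{a+\eta\mu}=V$ define $K_\mu(a)\in\PGL(V)$. The
result does not depend on $b$, and \eqref{flat} holds. At $\eta=0$ the operator
$K_\mu$ is multiplication by $\prod_j\ell_{a_j}^{-\mu_j}$ modulo $Q_a$. This
gives \eqref{eig}.

For $\mu=e_i-e_j$ take $b=a-\eta e_j$. Then $g=K_\mu f$ is found from
\begin{equation}\label{root}
\ell_{b_i}\,g=\ell_{b_j}\,f+c\,Q_b,\qquad
c=-\,\frac{\ell_{b_j}(b_i)\,f(b_i)}{Q_b(b_i)}\,.
\end{equation}
In $\PGL(V)$ this formula depends only on the images of $a_1,\dots,a_8,\eta$
in $E$. So all $K_\mu$ are rational functions of $(a,\eta)$.

\subsection{Walls}

Let $\Om$ be the set of the $28$ linear forms $a_i+a_j$, $i<j$. We apply them
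both to points of $E^8$ and to vectors of $\La$.

\begin{lem}\label{walls}
The map $K_\mu$ to $\PGL(V)$ is regular at $(a,\eta)$ unless
$\om(a)\in\eta\Z$ for some $\om\in\Om$ with $\om(\mu)\ne0$.
\end{lem}

\begin{proof}
We have $Q_b(b_i)=\prod_{m\ne i}\theta(b_i+b_m)$. In \eqref{root}, the factor
with $m=j$ cancels against $\ell_{b_j}(b_i)$. The inverse operator is given by
the same formula with $i$ and $j$ exchanged. This proves the lemma for
$\mu=e_i-e_j$.

Since $\PGL(V)$ is affine, the locus where $K_\mu$ is not regular is a divisor.
By \eqref{flat}, its components have the form $\om(a)=n\eta$. If $\om(\mu)=0$,
then $\mu$ is a sum of vectors $e_i-e_j$ on which $\om$ vanishes. Hence no
component belongs to this $\om$.
\end{proof}

\subsection{Reducible cosets}\label{sec cosets}

Let $a\in A(\F)$, and let $\gamma_1,\dots,\gamma_r\in\La$ be linearly
independent, $r\geqslant1$. The image $S$ of the map
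\[
E^r\to A,\qquad x\mapsto a(x)=a+x_1\gamma_1+\dots+x_r\gamma_r,
\]
is called a \emph{coset}. Its lattice is $\La_S=\La\cap\sum\Q\gamma_i$. By
Lemma \ref{walls}, the operator $K_\mu$ is regular at the generic point of $S$
for $\mu\in\La_S$.

An \emph{invariant section} is a rational map $Y\colon E^r\to\PP(V)$ over $\F$
such that
\[
Y(x+\eta e_i)=K_{\gamma_i}(a(x))\,Y(x),\qquad i=1,\dots,r.
\]
The coset $S$ is \emph{reducible} if it has an invariant section for some
choice of $\gamma_1,\dots,\gamma_r$. An invariant section pulls back to one for
any sublattice of finite index in $\sum\Z\gamma_i$.

\begin{lem}\label{sub}
If $S$ is reducible, then so are all cosets contained in $S$ and all
translates $S+\eta\mu$, $\mu\in\La$.
\end{lem}

\begin{proof}
A rational map to $\PP^1$ restricts to any divisor of a smooth variety. This
proves the first claim in codimension one, and induction gives the rest.

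For the second claim, move $S$ in a general one-parameter family of parallel
cosets. Rescale a matrix representing $K_\mu$ so that it has a nonzero limit
$M$ on $S$. Up to scalars, $M$ intertwines the operators $K_{\gamma_i}$ on $S$
with those on $S+\eta\mu$. If $M$ is invertible, then $MY$ is an invariant
section. Otherwise the image of $M$ is one.
\end{proof}

We now check the examples of Section \ref{exm}. If $a_1+a_2=0$, then
\eqref{root} shows that $Y=\C\ell_{a_1}$ is invariant for $e_1-e_2$ and for all
$e_i-e_j$ with $i,j\geqslant3$. In the second example, translation by
$\epsilon$ is an involution in $\PGL(V)$. It preserves the image of $D_b$ and
the lines $\C\ell_{b_j}\ell_{b_{j+4}}$ whenever $b_{j+4}=b_j+\epsilon$. So it
commutes with $K_\mu$ for $\mu\in\La_S$. Its two fixed points are invariant
sections for $2\La_S$.

\begin{lem}\label{proper}
The coset $A$ is not reducible.
\end{lem}

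\begin{proof}
Let $\eta=0$. The map $a\mapsto\Pi_a$ is a finite map onto the space $\PP^7$ of
theta functions of degree eight. Its branch locus is the irreducible
hypersurface of functions with a multiple zero. The form $Q_a$ is the image of
$\Pi_a$ under a linear surjection onto $\Sym^2V$. So the discriminant of $Q_a$
is the pullback of a quadric of rank three, which is not the branch locus.
Hence the roots of $Q_a$ are not rational on any unramified cover.

The two roots of $Q_a$ and the points $\wp(a_1),\wp(a_2)$ can be prescribed
generically. Thus $K_{m(e_1-e_2)}$ is not scalar at $\eta=0$ for $m\ne0$, and
its eigenvectors are the linear factors of $Q_a$. An invariant section on $A$
would specialize to such a factor on an unramified cover, a contradiction.
\end{proof}

\subsection{Monodromy at a torsion step}

A \emph{limit of order $k$} is an embedding of $\F$, over $\C$, into the field
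of Puiseux series, under which $\eta$ reduces to a point $\bar\eta$ of order
$k$. Reduction is denoted by a bar. Any finite amount of data is defined over
$\C((\vp))$ for a suitable uniformizer $\vp$. Since $E$ is proper, a point
$a\in A(\F)$ is then defined over $\C[[\vp]]$. Put
\[
\eta'=2k\eta,\qquad L_\mu=K_{2k\mu}.
\]
The operators $L_\mu$ satisfy \eqref{flat} with step $\eta'$, and $\eta'$
reduces to zero.

The divisors $\om(\bar a)=c$, where $\om\in\Om$ and $c\in\bar\eta\Z$, are
called \emph{walls}. There are finitely many of them. A vector $\mu$ is
\emph{tangent} to such a wall if $\om(\mu)=0$. By Lemma \ref{walls}, $L_\mu$ is
regular at $\bar a$ if $\mu$ is tangent to all walls through $\bar a$.

On the lattice of these $\mu$, the monodromy operators $\bar K_{k\mu}(\bar a)$
form a homomorphism to $\PGL(V)$, by \eqref{flat}. Their lifts to
$\operatorname{GL}(V)$ commute up to sign. Therefore \emph{the lifts of their
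squares $\bar L_\mu(\bar a)$ commute}. After a simultaneous triangularization,
the ratio $\rho_\mu$ of the eigenvalues of $\bar L_\mu(\bar a)$ is
multiplicative in $\mu$.

A vector $v\in\La_S$ is \emph{nondegenerate for $S$} in a given limit if
$\rho_v$, at the generic point of $\bar S$, is not a root of unity. The other
vectors form a primitive sublattice of $\La_S$. The coset $S$ is
\emph{$k$-nondegenerate} if it has a nondegenerate vector in some limit of
order $k$. This property passes to larger cosets. From now on $k$ is fixed.

\section{Extension of invariant sections}\label{sec3}

\subsection{Formal sections}

Let $\Oc$ be a local ring. Let $\sigma,\sigma'$ be commuting automorphisms of
$\Oc[[\vp]]$ that fix $\vp$ and are trivial modulo $\vp$. Let
$L,L'\in\PGL_2(\Oc[[\vp]])$ satisfy $\sigma'(L)L'=\sigma(L')L$.

\begin{lem}\label{hensel}
Assume that $\bar L$ has distinct eigenvalues over the residue field of $\Oc$.
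Then every fixed point $\bar Z\in\PP^1(\Oc)$ of $\bar L$ has a unique lift
$Z\in\PP^1(\Oc[[\vp]])$ with $\sigma Z=LZ$. If $\bar L'$ fixes $\bar Z$, then
also $\sigma'Z=L'Z$.
\end{lem}

\begin{proof}
In an affine coordinate, the coefficient $z_n$ of $\vp^n$ satisfies
$(1-\rho)z_n=c_n$. Here $\rho$ is a ratio of eigenvalues of $\bar L$, and $c_n$
is determined by the previous coefficients. This gives existence and
uniqueness. The section $L'^{-1}\sigma'Z$ solves the same equation as $Z$ and
has the same reduction. Hence it equals $Z$.
\end{proof}

Below, $\sigma$ and $\sigma'$ are translations by $\eta'$, expanded in Taylor
series. We use logarithmic local coordinates on $E$. In them a translation by
$\eta'$ adds a nonzero element $\hbar\in\vp\C[[\vp]]$.

\subsection{Counting poles}

Let $F$ be a field. Let $f\in F((s))[[\vp]]$ and $R=F[[\vp]]$, or let
$f\in F((s))[[y,\vp]]$ and $R=F[[y,\vp]]$. We say that $f$ \emph{has at most
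$\delta$ poles} if $Gf$ contains no negative powers of $s$ for some nonzero
polynomial $G\in R[s]$ of degree at most $\delta$.

\begin{lem}\label{hankel}
\begin{enumerate}
\item[(a)] This property is not affected by extensions or automorphisms of $F$.
\item[(b)] Let $R=F[[\vp]]$. If $g$ and $gf$ lie in $F[[s,\vp]]$ and
$\bar g\ne0$, then $f$ has at most $\ord_s\bar g$ poles.
\item[(c)] Let $R=F[[y,\vp]]$. If $f|_{y=y_j}$ has at most $\delta$ poles for
infinitely many $y_j\in\vp F[[\vp]]$, then $f$ has at most $\delta$ poles.
\end{enumerate}
\end{lem}

\begin{proof}
Put $c_n=\Res_{s=0}fs^n\,ds\in R$. The condition on $G=\sum G_is^i$ is
$\sum_iG_ic_{i+n}=0$ for all $n\geqslant0$. So $f$ has at most $\delta$ poles
if and only if all minors of size $\delta+1$ of the matrix
$(c_{i+n})_{0\leqslant i\leqslant\delta,\ n\geqslant0}$ vanish. This proves
(a). Statement (b) is the Weierstrass preparation theorem. By the same theorem,
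a nonzero element of $F[[y,\vp]]$ has finitely many zeros in $\vp F[[\vp]]$.
This proves (c).
\end{proof}

\subsection{Adding a direction}

Let $Y$ be an invariant section on $S$ for the vectors
$\gamma_1=v,\gamma_2,\dots,\gamma_r$, with $v$ nondegenerate for $S$. Let
$w\in\La\setminus\La_S$. Assume that $\om(w)=0$ for every $\om\in\Om$ that is
constant on $S$ with value in $\eta\Z$. Then the sections
\[
Y_j(x)=K_{jw}(a(x))\,Y(x),\qquad j\in\Z,
\]
are well defined, and $Y_j$ is an invariant section on $S+j\eta w$.

\begin{lem}\label{extend}
If the degree of $Y_j$ in $x_1$ is bounded for infinitely many $j$, then the
coset $S+Ew$ is reducible.
\end{lem}

\begin{proof}
Parametrize $S+Ew$ by $a(x)+yw$. Let $H$ be the function field of the variables
$x_2,\dots,x_r,y$ over $\F$, and let $H^{\rm alg}$ be its algebraic closure.
Let $\Sigma$ be the set of elliptic functions $Z(x_1)$ over $H^{\rm alg}$ such
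that $Z(x_1+\eta)=K_v(a(x)+yw)Z(x_1)$. The existence of a solution of bounded
degree is a constructible condition on $y$. It holds at infinitely many points
$y=j\eta$. Hence $\Sigma$ is not empty.

The set $\Sigma$ has at most two elements. To see this, extend the valuation of
the limit to $H$ as a Gauss valuation, then to $H^{\rm alg}$, and then to
elliptic functions of $x_1$ as a Gauss valuation. Each $Z\in\Sigma$ reduces to
one of the two fixed points of $\bar L_v$. Suppose that $Z_1\ne Z_2$ have the
same reduction. Put $g=Z_1-Z_2$, in an affine coordinate in which this
reduction is finite. Then $g(x_1+\eta')/g(x_1)$ reduces to $\rho_v^{\pm1}$. But
$g$ is a constant multiple of a unit, so this ratio reduces to $1$. This is a
contradiction.

Thus the elements of $\Sigma$ generate an extension $H'/H$ of degree at most
two. By \eqref{flat}, the translations by $\eta$ of the variables
$x_2,\dots,x_r,y$, combined with the corresponding operators $K_\mu$, permute
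$\Sigma$. So the branch divisor of $H'/H$ in $E^r$ is invariant under a Zariski
dense group of translations. Therefore it is empty, and $H'$ splits after the
vectors $\gamma_2,\dots,\gamma_r,w$ are doubled. After one more doubling, the
translations fix each element of $\Sigma$. The lemma is proved.
\end{proof}

\section{Close directions}\label{sec4}

\subsection{Two constants}

For every subset $\Om_0\subset\Om$, choose a basis of the lattice of vectors in
$\La$ annihilated by $\Om_0$. Let $\mathcal U$ be the union of these bases. For
$u\in\mathcal U$, represent $\bar L_u$ by a matrix of sections of a line
bundle, without a common divisor. This matrix is invertible wherever $\bar L_u$
is regular. Let $d_u=\tr^2-\,4\det$ be its discriminant.

A \emph{test divisor} is the sum of the divisor of some $d_u\ne0$ and some
distinct walls. There are finitely many test divisors, counting all points
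$\bar\eta$ of order $k$. Choose constants $C$ and $M$ such that the following
holds for every test divisor and every map $x\mapsto\bar a+xv$, over any
algebraically closed field $F\supset\C$:
\begin{itemize}
\item the pullback of the divisor class has degree at most $C\|v\|^2$;
\item if the line is not contained in the divisor, then every point of the
pullback has multiplicity at most $M$.
\end{itemize}
The constant $C$ exists because the degree is a quadratic form in $v$. The
constant $M$ exists because the pairs (point, complex direction) with contact
of order at least $m$ form a decreasing sequence of closed subvarieties.

\subsection{Statement}

For $v,w\in\La$ put
\[
b(v,w)=\sum\gcd\bigl(\om(v),\om'(v)\bigr)^2 .
\]
The sum is over the pairs of walls whose forms $\om,\om'$ satisfy
$\om(v)\om'(w)\ne\om'(v)\om(w)$. We say that $w$ is \emph{close to} $v$ if
there is a real number $h>0$ such that
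\begin{equation}\label{close}
\begin{gathered}
\om(v)=0\ \Rightarrow\ \om(w)=0\quad\text{for }\om\in\Om,\\
16\,C\,\|v/h-w\|^2\leqslant1,\qquad 16\,M\,b(v,w)<h^2 .
\end{gathered}
\end{equation}
This property is preserved when $v$ is replaced by a positive multiple.

\begin{prop}\label{key}
Let $F\supset\C$ be algebraically closed and $a\in A(F[[\vp]])$. Assume that
$\rho_v$ is not a root of unity at the generic point of the line $\bar a+xv$.
Let $Y$ be an elliptic function over $F((\vp))$ such that
$Y(x+\eta')=L_v(a+xv)Y(x)$. If $w$ is close to $v$, then the functions
$L_{2jw}(a+xv)Y(x)$ have bounded degree for all but finitely many $j\in\Z$.
\end{prop}

The proof takes the rest of this section. The constants in \eqref{close} are
chosen so that Sections \ref{s43} and \ref{s44} apply both to the triple
$(v,w,Y(x))$ and to the triple $(2v,2w,Y(2x))$.

\subsection{Good points}\label{s43}

Let $P=E\times E$ over $F$, and let $\phi(x,y)=\bar a+xv+yw$. Let $B\subset P$
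be the curve $y=0$. The curves $x=\mathrm{const}$ are called \emph{vertical}.

Let $\Om_0$ be the set of forms of the walls containing $\phi(B)$. They vanish
on $v$, hence on $w$. So these walls contain $\phi(P)$. At the generic point of
$B$, the operator $\bar L_v$ is a product of powers of the operators
$\bar L_u$, where $u$ runs over the basis chosen for $\Om_0$. Their lifts
commute, so one of them has distinct eigenvalues there. Fix this $u$. Let $D$
be the pullback under $\phi$ of the sum of the divisor of $d_u$ and all walls
not containing $\phi(B)$. Then $B\not\subset D$. Outside $D$, the operators
$L_u,L_v,L_w$ are regular and $\bar L_u$ has distinct eigenvalues.

A point $e\in B$ is \emph{good} if the vectors $(\om(v),\om(w))$, for the walls
through $\phi(e)$, span a space of dimension at most one. By the first
condition in \eqref{close}, there is then a vector $\alpha v+\beta w$ with
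$\alpha,\beta\in\Z$ and $\beta\ne0$ that is tangent to all these walls.

\begin{lem}\label{meet}
Every nonvertical irreducible component $T$ of $D$ passes through a good point
of $B$.
\end{lem}

\begin{proof}
Let $q_T(\alpha,\beta)$ be the degree of the pullback of $T$ under
$z\mapsto(\alpha z,\beta z)$. Since $T$ and $D-T$ are effective divisors on an
abelian surface, $q_T$ is a positive semidefinite quadratic form, and
$q_T(\alpha,\beta)\leqslant C\|\alpha v+\beta w\|^2$ for all real
$\alpha,\beta$. For both triples, \eqref{close} gives
$q_T(1/h,-1)\leqslant1/4$. Since $T$ is not vertical, $q_T(0,1)\geqslant1$. The
triangle inequality for $\sqrt{q_T}$ now gives
\[
T\cdot B=q_T(1,0)\geqslant h^2/4 .
\]
A point that is not good lies on two walls from the sum defining $b$. For these
walls $\om(v)$ and $\om'(v)$ are nonzero. Their common points on $B$, if there
are any, form a coset of $E[g]$, where $g=\gcd(\om(v),\om'(v))$. So, for both
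triples, the points that are not good contribute at most $4Mb<h^2/4$ to
$T\cdot B$. Here $b$ is the value for the original pair.
\end{proof}

\subsection{The formal section near a good point}\label{s44}

Write $F(x)$ for the function field of $B$. Choose an affine coordinate on
$\PP(V)$ in which $\bar Y$ is not identically infinite. The reduction $\bar Y$
is a simple fixed point of $\bar L_v$. It extends to a fixed point
$\bar f\in F(x)[[y]]$, which is also fixed by $\bar L_w$ and $\bar L_u$. By
Lemma \ref{hensel}, $\bar f$ lifts to a series $f\in F(x)[[y,\vp]]$ invariant
under $L_v$ and $L_w$, and $f|_{y=0}=Y$. Hence
\begin{equation}\label{shift}
f(x+\alpha\eta',\beta\eta')=L_{\alpha v+\beta w}(a+xv)\,Y(x),
\qquad\alpha,\beta\in\Z .
\end{equation}

\begin{lem}\label{levi}
Let $s$ be the local coordinate on $B$ at a good point $e$. Then
$Gf\in F[[s,y,\vp]]$ for some $G\in F[[s,y,\vp]]$ with $\bar G\ne0$.
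\end{lem}

\begin{proof}
Let $\mu=\alpha v+\beta w$, $\beta\ne0$, be tangent to all walls through
$\phi(e)$. Then, for every $j\in\Z$, the operator $L_{j\mu}(a+xv)$ is
represented by an invertible matrix over $F[[s,\vp]]$. Write $Y=g_0/g_1$ with
$g_0,g_1\in F[[s,\vp]]$ and $\bar g_1\ne0$. Put $\delta=\ord_s\bar g_1$.

The vector $(\bar g_0,\bar g_1)$ is an eigenvector of the reduced matrix. An
eigenvalue in $F((s))$ of an invertible matrix over $F[[s]]$ is a unit.
Therefore \eqref{shift} expresses $f(s+j\alpha\hbar,j\beta\hbar)$ as a fraction
whose denominator reduces to a unit times $\bar g_1$. By Lemma
\ref{hankel}(b), it has at most $\delta$ poles. So does $f(s,j\beta\hbar)$, by a
shift of $s$. Now Lemma \ref{hankel}(c) gives a nonzero $G$ with
$Gf\in F[[s,y,\vp]]$. Dividing $G$ by a power of $\vp$, we get $\bar G\ne0$.
\end{proof}

\subsection{Splitting of the eigenvectors}

At a good point, $\bar f$ lies in the fraction field of $F[[s,y]]$, by Lemma
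\ref{levi}. It is a fixed point of $\bar L_u$. So $\phi^*d_u$ is a square in
this field. By Lemma \ref{meet}, every nonvertical component of the divisor of
$\phi^*d_u$ has even multiplicity.

The restriction of $\phi^*d_u$ to $B$ is also a square, because $\bar Y$ is a
rational fixed point of $\bar L_u$. Each vertical curve meets $B$ transversally
at one point. Hence the vertical components have even multiplicity too.

Thus the double cover of $P$ defined by the eigenvectors of $\bar L_u$ is
unramified. It splits after pullback under multiplication by two. From now on
we work with the triple $(2v,2w,Y(2x))$, and we denote it again by $(v,w,Y)$.
Then $\bar f$ is a rational function on $P$. By Lemma \ref{hensel} for the
local ring of $P$ along $B$, all coefficients of $f$ as a series in $\vp$ are
rational functions on $P$, regular along $B$.

\subsection{Proof of Proposition \ref{key}}

Let $\K$ be the algebraic closure of $F(x)$. We regard $f$ as an element of
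$\K(E)[[\vp]]$, where $E$ is the curve with coordinate $y$. For $y_0\in E(\K)$,
let $t$ be a local parameter at $y_0$. We claim that
\begin{equation}\label{mer}
gf\in\K[[t,\vp]]\quad\text{for some nonzero }g\in\K[[t,\vp]],
\end{equation}
and that $f\in\K[[t,\vp]]$ for all $y_0$ outside a finite set $\Xi$.

Suppose first that $(x,y_0)\notin D$. Consider the connection at the points
$a+xv+yw+zu$, over the ring $\K[[t,z]]$. The operator $\bar L_u$ has distinct
eigenvalues, so $\bar f$ extends to a fixed point over this ring. By Lemma
\ref{hensel}, it lifts to a section invariant under $L_u$ and $L_v$. Put $z=0$.
By uniqueness for $L_v$ over $\K((t))$, the resulting point of
$\PP^1(\K[[t,\vp]])$ is $f$. This gives \eqref{mer}. It also gives
$f\in\K[[t,\vp]]$ unless $y_0$ is a pole of $\bar f$. So $\Xi$ is finite, and
we may assume $0\notin\Xi$.

Suppose now that $(x,y_0)$ lies on a component $T$ of $D$. Then $T$ is not
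vertical. By Lemma \ref{meet}, it passes through a good point. Parametrize a
branch of $T$ at this point by a Puiseux series $y=y_T(s)$. Embed $\K$ into the
field $\K'$ of Puiseux series in $s$. Substitute $y=y_T(s)+t$ in Lemma
\ref{levi}. We get \eqref{mer} at the point $y_T$, over $\K'$. The points of
$T$ over $\K$ are conjugate over $F(x)$. So Lemma \ref{hankel}(a),(b) gives
\eqref{mer} at all of them, over $\K$. The claim is proved.

For each $y_0\in\Xi$, take for $t$ a rational function on $E$ with a simple
zero at $y_0$ and without poles in $\Xi\cup\{0\}$. By Lemma \ref{hankel}(b),
some nonzero polynomial in $t$ over $\K[[\vp]]$ removes the poles of $f$ at
$y_0$. Let $G$ be the product of these polynomials. The coefficients of $Gf$
have poles bounded by one fixed divisor, so they lie in a finite-dimensional
vector space over $\K$. Hence $f$ is a rational function of $y$ over
$\K((\vp))$.

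By \eqref{shift}, its value at $y=j\eta'$ is $L_{jw}(a+xv)Y(x)$ for almost all
$j$. These values lie in the subfield of elliptic functions of $x$ over
$F((\vp))$. A rational function that takes values in a subfield at infinitely
many points defined over that subfield is itself defined over it. Indeed, its
numerator and denominator are found from a linear system over the subfield.
Thus $f$ is a rational function on $E\times E$ over $F((\vp))$. Its
restrictions to the curves $y=j\eta'$ have bounded degree. Proposition
\ref{key} is proved. \qed

\section{Finiteness}\label{sec5}

A coset is called \emph{maximal} if it is maximal by inclusion among the
reducible $k$-nondegenerate cosets. Every reducible $k$-nondegenerate line lies
in a maximal coset.

\subsection{Lattices of maximal cosets}

\begin{lem}\label{contains}
Let $S$ be maximal, and let $v\in\La_S$ be nondegenerate for $S$. Then every
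vector $w\in\La$ close to $v$ belongs to $\La_S$.
\end{lem}

\begin{proof}
Replace $v$ by a positive multiple, so that $S$ has an invariant section $Y$
for vectors $\gamma_1=v,\gamma_2,\dots,\gamma_r$. Let $F$ be the algebraic
closure of the function field of $x_2,\dots,x_r$ over $\C$. Apply Proposition
\ref{key} to the line of direction $v$ through
$a+x_2\gamma_2+\dots+x_r\gamma_r$. It shows that the degree of $Y_j$ in $x_1$
is bounded for infinitely many $j$. If $w\notin\La_S$, then $S+Ew$ is reducible
by Lemma \ref{extend}. This contradicts maximality.
\end{proof}

\begin{thm}\label{lattices}
The lattices $\La_S$ of the maximal cosets form a finite set.
\end{thm}

\begin{proof}
Suppose that there are infinitely many distinct such lattices $\La_i$. Choose a
primitive sublattice $\La'\subset\La$, possibly zero, that is maximal among
those contained in infinitely many $\La_i$. Passing to a subsequence, we have
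$\La'\subsetneq\La_i$ for all $i$.

The directions of nondegenerate vectors are dense in the unit sphere of
$\La_i\otimes\R$. This sphere contains a vector orthogonal to $\La'$. So, after
passing to a further subsequence, we can choose nondegenerate $v_i\in\La_i$
such that $v_i/\|v_i\|$ tends to a unit vector $v_\infty$ orthogonal to $\La'$.

Let $W$ be the smallest rational subspace containing $v_\infty$. By Dirichlet's
approximation theorem, there are $w\in\La\cap W$ and a real number $\lambda>1$
such that
\[
\|w-\lambda v_\infty\|<1,\qquad 16\,C\,\|w-\lambda v_\infty\|^2<1 .
\]
Then $w\notin\La'$. Every rational linear form that vanishes on infinitely many
$v_i$ vanishes on $v_\infty$, hence on $w$.

We check that $w$ is close to $v_i$ for large $i$, with $h=\|v_i\|/\lambda$.
The first two conditions in \eqref{close} follow from the previous paragraph.
For the third, it is enough to show that $b(v_i,w)/\|v_i\|^2\to0$. Otherwise
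there is a pair $\om,\om'$ that occurs in $b(v_i,w)$ for infinitely many $i$
with $g_i=\gcd(\om(v_i),\om'(v_i))\geqslant c\|v_i\|$, where $c>0$. The
integers $m=\om(v_i)/g_i$ and $m'=\om'(v_i)/g_i$ are bounded, so we may take
them constant. Then $m'\om-m\om'$ vanishes on these $v_i$, hence on $w$. This
gives $\om(v_i)\om'(w)=\om'(v_i)\om(w)$, so the pair does not occur in
$b(v_i,w)$. This is a contradiction.

By Lemma \ref{contains}, $w\in\La_i$ for all large $i$. This contradicts the
choice of $\La'$. The theorem is proved.
\end{proof}

\subsection{Positions of maximal cosets}

Fix a primitive sublattice $\La'\subset\La$. Let $\Psi$ be the following finite
set of linear forms. It contains the forms $\om\in\Om$ that vanish on $\La'$.
It also contains the forms $m\om-m'\om'$ that vanish on $\La'$, where
$\om,\om'\in\Om$ are nonzero on $\La'$ and $m,m'$ are coprime integers. A form
$\psi\in\Psi$ is constant on every coset $S$ with $\La_S=\La'$. Put
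\[
\Psi_S=\{\psi\in\Psi:\ \psi(S)\in\eta\Z\}.
\]

\begin{thm}\label{positions}
If $S$ is maximal, then the common kernel of $\Psi_S$ in $\La$ is $\La_S$.
\end{thm}

\begin{proof}
Suppose that $w\notin\La_S$ lies in the common kernel. Take an invariant
section $Y$ for vectors $\gamma_1=v,\gamma_2,\dots,\gamma_r$, with $v$
nondegenerate. Replacing $w$ by a multiple, we may assume that $\om(w)/\om(v)$
is an integer whenever $\om(v)\ne0$. We work on the line with coordinate $x_1$,
over the algebraic closure of the function field of $x_2,\dots,x_r$.

Let $O$ be an orbit of the translation by $\eta$ on this line. Let $\Om_O$ be
the set of forms $\om\in\Om$ whose values at the points of $O$ lie in $\eta\Z$.
Since $x_2,\dots,x_r$ are generic, an integer combination of these forms that
vanishes on $v$ vanishes on $\La_S$. So a form $\om\in\Om_O$ with $\om(v)=0$
belongs to $\Psi_S$, and $\om(w)=0$. For two forms in $\Om_O$ that are nonzero
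on $v$, their coprime combination vanishing on $v$ belongs to $\Psi_S$. Hence
there is an integer $n_O$ such that
\begin{equation}\label{nO}
\om(w-n_Ov)=0\qquad\text{for all }\om\in\Om_O .
\end{equation}

For a rational matrix $K$, a rational vector $\mathbf y$ representing $Y$, and
a point $e$ of the line, put
\[
\varepsilon_e(K,Y)=\tfrac12\ord_e\det K-\ord_e(K\mathbf y)+\ord_e\mathbf y .
\]
The order of a vector is the minimum of the orders of its coordinates. This
number depends only on $Y$ and on the class of $K$ in $\PGL(V)$. It is zero if
that class is regular at $e$. We have
\[
\varepsilon_e(K'K,Y)=\varepsilon_e(K',KY)+\varepsilon_e(K,Y),\qquad
\deg KY-\deg Y=\sum_e\varepsilon_e(K,Y).
\]
By \eqref{flat}, $K_{jw}$ is the composition of $K_{jn_Ov}$ and
$K_{j(w-n_Ov)}$. The second factor is regular on $O$, by \eqref{nO} and Lemma
\ref{walls}. The first factor is a product of shifts of $K_v^{\pm1}$, and $Y$
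is invariant. Therefore
\[
\sum_{e\in O}\varepsilon_e(K_{jw},Y)
=j\,n_O\sum_{e\in O}\varepsilon_e(K_v,Y).
\]
Summing over $O$, we see that $\deg Y_j-\deg Y$ is linear in $j\in\Z$. Degrees
are nonnegative, so $\deg Y_j$ is constant. By Lemma \ref{extend}, the coset
$S+Ew$ is reducible. This contradicts maximality. The theorem is proved.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Theorem \ref{lattices}, there are finitely many possibilities for the pair
$(\La_S,\Psi_S)$ of a maximal coset $S$. Fix one of them. By Theorem
\ref{positions}, $S$ is one of the finitely many components of the set
\begin{equation}\label{sys}
a_1+\dots+a_8=\eta,\qquad\psi(a)=n_\psi\eta\quad(\psi\in\Psi_S),
\end{equation}
for some integers $n_\psi$.

The point $\eta$ has infinite order, and \eqref{sys} has a solution. So the
system $\sum r_j=1$, $\psi(r)=n_\psi$ has a solution $r\in\Q^8$. It follows
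that each component of \eqref{sys} contains a point $a$ with $ma\in\eta\Z^8$
for some $m>0$. It also follows that any two of the vectors $(n_\psi)$ differ
by an integer vector in the image of $\La\otimes\Q$. Translation of $S$ by
$\eta\mu$ adds $(\psi(\mu))$ to $(n_\psi)$. Hence the maximal cosets fall into
finitely many classes modulo $\eta\La$.

Let $S_1,\dots,S_n$ represent these classes. They satisfy (ii), and they are
proper by Lemma \ref{proper}. Every reducible $k$-nondegenerate line lies in
some $S_i+\eta\mu$. Conversely, every line in $S_i+\eta\mu$ is reducible by
Lemma \ref{sub}. Theorem \ref{main} is proved. \qed

\end{document}
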